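\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[round]{natbib}

\declaretheorem{theorem}
\declaretheorem{lemma}
\declaretheorem{observation}

\newcommand{\MM}{\mathbf{M}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\FDMC}{\textup{FDMC}}
\newcommand{\ty}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\Hamm}{Hamm}

\title{Fair Matrix Editing with Three Colors:\\ A Short Proof of Parameterized Intractability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fair Discrete Means Clustering asks whether $k$ edits can turn a matrix with colored rows into one with at most $r$ distinct rows, so that every class of identical rows is color-balanced. Ganian, Hoang and Wietheger proved that the binary case is W[1]-hard with respect to $k$ plus the fairlet size $\tc$, even when the input has only $r$ distinct rows. We give a short proof of this theorem in which one inequality replaces their case analysis. Our reduction uses only three colors and has $\tc=3$, which is optimal for such inputs. Independently, we give a short proof of their fixed-parameter approximation, with the ratio improved from $5-3/\tc$ to $4-2/\tc$.
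\end{abstract}

\section{Introduction}

Many clustering tasks can be phrased as changing few entries of a matrix until few distinct rows remain. The rows are the data points, and each is edited into the center of its cluster. Since such tasks are typically NP-hard, it is natural to examine their \emph{parameterized complexity}~\citep{Cygan15}. For binary matrices, \citet{FGP20} showed that the problem is fixed-parameter tractable with respect to the number $k$ of edits.

In the fairness model of \citet{CKLV17}, the data points have colors, and every cluster must reproduce the color proportions of the whole input. A smallest set with these proportions is a \emph{fairlet}, and its size is denoted by $\tc$. \citet{GHW26} added this constraint to matrix editing and named the result \textsc{Fair Discrete Means Clustering} (\FDMC, or $2$-\FDMC\ for binary matrices). Their central theorem says that tractability is then lost: $2$-\FDMC\ is W[1]-hard with respect to $\tc+k$, even if the input already meets the bound $r$ on the number of distinct rows. The algorithms in their paper are all ways around this lower bound.

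Their proof, the only one we are aware of, encodes the search for a clique of size $q$ using $2q$ colors and four families of rows. It tabulates the distances between the families, and then compares by cases the ways to restore balance, first between groups of rows and then inside each group.

\paragraph{Contributions.}
We give a simpler proof of the lower bound. It also yields a stronger statement, because the fairlet size no longer grows with $q$.

\begin{restatable}{theorem}{thmhard}\label{thm:hard}
$2$-\FDMC\ is \textup{W[1]}-hard with respect to $k$, even if there are three colors, $\tc=3$, and the input matrix has exactly $r$ distinct rows. In particular, it is \textup{W[1]}-hard with respect to $\tc+k$ on such matrices.
\end{restatable}

The idea is that \emph{in a fair matrix, all colors have the same center of mass}. We place the rows at points of $\mathbb{Z}^3$ so that color $z$ lags behind the other two colors along the $z$-th axis. The budget is just enough for it to catch up. By the triangle inequality, rows of color $z$ can then move only forward along that axis, and this determines the shape of every solution. The construction has one family of rows and one distance formula, and the only external fact it uses is the hardness of \textsc{Multicolored Clique}.

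From \citet{GHW26} we keep the source problem, the use of one column per vertex, the repetition of columns to create two scales of cost, and the device of making clusters too large to disappear. Our points form a piece of the hexagonal lattice in its well-known three-dimensional coordinates~\citep[see][]{Eppstein08}. Passing the $i$-th clique vertex along the $i$-th row and column of a grid is the standard idea behind \textsc{Grid Tiling}~\citep{Marx07,Cygan15}.

\subparagraph{Approximation.}
\citet{GHW26} complement their lower bound with a $(5-3/\tc)$-approximation. As a supplement, independent of Theorem~\ref{thm:hard}, we shorten that proof as well. The ratio improves for every $\tc\ge 2$.

\begin{restatable}{theorem}{thmapx}\label{thm:apx}
Over any domain, \FDMC\ has a $(4-2/\tc)$-approximate algorithm that is fixed-parameter with respect to $k$.
\end{restatable}

Here we reuse their decomposition into perfect matchings, for which they credit Frank Sommer. We replace their three rerouting phases and charging scheme with an idea that \citet{BFLS20} used for equally frequent colors: collapse every fairlet onto its member in the cheapest class, and then cluster without regard to colors.

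\section{Preliminaries}

We mostly follow the notation of \citet{GHW26}. Let $[i]=\{1,\dots,i\}$. We write $e_1,e_2,e_3$ for the unit vectors of $\mathbb{Z}^3$, $\|\cdot\|$ for the $\ell_1$-norm, and $\triangle$ for symmetric difference. For two vectors or two matrices of equal dimensions, $\Hamm(\cdot,\cdot)$ counts the positions where they differ.

The \emph{type} of a row is its vector of entries, a \emph{cluster} consists of all rows of one type, and $\dr(\MM)$ is the number of types occurring in $\MM$. When the rows are colored, a set of rows is \emph{fair} if each color has the same share in it as in the whole matrix; the empty set counts as fair. A matrix is fair if all its clusters are. Let $c_z$ be the number of rows of color $z$ divided by the greatest common divisor of all color counts. A \emph{fairlet} is a set with $c_z$ rows of each color $z$, and $\tc=\sum_z c_z$. The fair sets are exactly the disjoint unions of fairlets.

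\begin{center}
\fbox{\parbox{0.93\linewidth}{
\textsc{Fair Discrete Means Clustering} (\FDMC)\\
\textbf{Input:} An $m\times n$ matrix $\MM$ with colored rows, and positive integers $k$ and $r$.\\
\textbf{Question:} Is there a fair $m\times n$ matrix $\MM'$, with the same row colors, such that $\Hamm(\MM,\MM')\le k$ and $\dr(\MM')\le r$?}}
\end{center}

Such an $\MM'$ is a \emph{solution}. An \emph{$\alpha$-approximate} algorithm either correctly reports that there is no solution, or returns a fair $\MM'$ with $\dr(\MM')\le r$ and $\Hamm(\MM,\MM')\le\alpha k$.

\paragraph{Parameterized Complexity.}
In \textsc{Multicolored Clique} we are given a graph $G$ whose vertex set $V$ is partitioned into $V_1,\dots,V_q$, and we ask for a clique with one vertex in each part. This problem is W[1]-hard with respect to $q$~\citep[Chapter~13]{Cygan15}.

\section{Intractability of $2$-FDMC with Three Colors}

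\thmhard*

\begin{proof}
Let $(G,V_1,\dots,V_q)$ be an instance of \textsc{Multicolored Clique}.

\medskip\noindent\textbf{Construction.}
A \emph{site} is a point $p\in\mathbb{Z}_{\ge0}^3$ whose coordinates sum to $2q$ (a \emph{lower} site) or to $2q+1$ (an \emph{upper} site). The number of lower sites is
\[
N=1+2+\dots+(2q+1).
\]
For each lower site $p$ and each $z\in[3]$, we call $(p,p+e_z)$ an \emph{arc} of color $z$. Thus there are $3N$ arcs.

A site $p$ is \emph{inner} if $p_1,p_2\in[q]$. Note that an inner upper site has no zero coordinate. Let $I(p)=\{p_1,p_2\}$ if $p$ is inner, and $I(p)=\emptyset$ otherwise. A \emph{label} of $p$ is a clique of $G$ that consists of one vertex from $V_i$ for each $i\in I(p)$. So a label is an edge, a single vertex, or the empty set. For an arc $a=(p,p')$ let $w(a)=|I(p)\triangle I(p')|$, and set
\[
W=\sum_a w(a),\qquad L=W+1,\qquad k=\sum_a\bigl(L+w(a)\bigr)=3NL+W.
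\]

For each site $p$ and each label $X$ of $p$ we define a binary type $\ty{p}{X}$, and say that rows of this type are \emph{at} $p$. The type begins with three blocks of length $(2q+1)L$, where block $z$ consists of $Lp_z$ ones followed by zeros. It ends with the characteristic vector of $X\subseteq V$. Hence
\begin{equation}\label{eq:dist}
\Hamm\bigl(\ty{p}{X},\ty{p'}{X'}\bigr)=L\,\|p-p'\|+|X\triangle X'|.
\end{equation}
The matrix $\MM$ consists of
\begin{itemize}
\item $k+1$ \emph{ordinary} rows of each type $\ty{p}{X}$ in each color $z\in[3]$, and
\item one \emph{extra} row of type $\ty{p}{\emptyset}$ and color $z$, for each $z\in[3]$ and each upper site $p$ with $p_z=0$.
\end{itemize}
Let $r=\dr(\MM)$. The three colors are equally frequent, so $\tc=3$, and a set is fair exactly when it has equally many rows of each color. The construction takes polynomial time, and $k\in\bigoh(q^4)$.

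\medskip\noindent\textbf{From a clique to a solution.}
Given a clique with vertices $v_i\in V_i$, let $X_p=\{v_i\mid i\in I(p)\}$. For each arc $a=(p,p')$, edit one row of the color of $a$ from $\ty{p}{X_p}$ into $\ty{p'}{X_{p'}}$. This takes $L+w(a)$ edits, so $k$ edits in total, and creates no new type. If $p$ is lower, $\ty{p}{X_p}$ loses one row of each color. If $p$ is upper, then for each color $z$ the type $\ty{p}{X_p}$ either gains a row of color $z$ (if $p_z>0$) or already has an extra one (if $p_z=0$). All other clusters are fair and untouched, so the result is a solution.

\medskip\noindent\textbf{From a solution to a clique.}
Let $\MM'$ be a solution. Each of the $r$ types of $\MM$ has more than $k$ rows and thus still occurs in $\MM'$. Therefore $\MM'$ has no other types, and every row of $\MM'$ is at some site.

\smallskip\noindent\emph{Step 1: A row that changes its site follows an arc of its own color.}
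Let $\delta_t\in\mathbb{Z}^3$ be the site of row $t$ in $\MM'$ minus its site in $\MM$. As $k<(3N+1)L$, equation~\eqref{eq:dist} gives $\sum_t\|\delta_t\|\le 3N$.

Add up the sites of all rows of color $z$. In $\MM$, the ordinary rows contribute the same vector for every color. The extra rows contribute $0$ in coordinate $z$, and $0+1+\dots+(2q+1)=N$ in each other coordinate. So the sum is $u-Ne_z$ for some $u$ independent of $z$. In the fair matrix $\MM'$ the sum is the same for all colors, say $u+y$. The vectors $\delta_t$ of color $z$ therefore add up to $Ne_z+y$, and
\begin{equation}\label{eq:key}
3N\;\ge\;\sum_t\|\delta_t\|\;\ge\;\sum_{z=1}^3\|Ne_z+y\|
\;=\;\sum_{z=1}^3\bigl(|N+y_z|+2|y_z|\bigr)\;\ge\;3N+\|y\|.
\end{equation}
Hence $y=0$ and equality holds throughout. The vectors $\delta_t$ of color $z$ have sum $Ne_z$ and total norm $N$, so each is a nonnegative multiple of $e_z$. The coordinate sums of two sites differ by at most one, so $\delta_t\in\{0,e_z\}$.

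\smallskip\noindent\emph{Step 2: Every arc carries exactly one row.}
The rows at a lower site $p$ form a fair set in both $\MM$ and $\MM'$, and no row enters $p$. So the three arcs leaving $p$ carry the same number $x_p$ of rows. Now consider the upper site $p+e_2$, which no row leaves. Besides its own ordinary rows, it ends up with $x_p$ rows of color $2$. For color $1$, this number is $1$ if $p_1=0$ (the extra row), and $x_{p+e_2-e_1}$ otherwise. The two numbers are equal by fairness, so $x_p=1$ by induction on $p_1$.

\smallskip\noindent\emph{Step 3: The labels form a clique.}
By~\eqref{eq:dist}, the row on an arc $a=(p,p')$ receives at least $L+w(a)$ edits, with equality only if its old and new labels contain the same vertex of $V_i$ for every $i\in I(p)\cap I(p')$. These bounds add up to $k$. Hence all of them are attained, and no other row is edited.

An inner site $p$ lies on three arcs, one of each color, which are all outgoing or all incoming. Every cluster at $p$ is fair in both $\MM$ and $\MM'$, so the three rows on these arcs leave or enter one and the same type $\ty{p}{X_p}$. Consequently, if an arc joins $p$ and $p'$ and $i\in I(p)\cap I(p')$, then $X_p$ and $X_{p'}$ contain the same vertex of $V_i$.

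Fix $i\in[q]$. Ignoring directions, the inner sites with $p_1=i$ form a path whose arcs alternate between colors $3$ and $2$. Those with $p_2=i$ form a path whose arcs alternate between colors $3$ and $1$. Both paths contain $(i,i,2q-2i)$, so all labels $X_p$ with $i\in I(p)$ contain the same vertex $v_i\in V_i$. For $i\ne j$, the set $\{v_i,v_j\}$ is then a label of the site $(i,j,2q-i-j)$, and thus an edge of $G$. So $v_1,\dots,v_q$ form a clique.
\end{proof}

The matching argument of \citet{CKLV17} shows that the fairlet size in Theorem~\ref{thm:hard} cannot be lowered, unless $\mathrm{FPT}=\mathrm{W[1]}$.

\begin{observation}\label{obs:two}
\FDMC\ is solvable in polynomial time if $\tc\le2$ and $\dr(\MM)\le r$.
\end{observation}

\begin{proof}
If $\tc=1$, then $\MM$ itself is a solution. If $\tc=2$, there are two equally frequent colors. Let $\mu$ be the minimum total Hamming distance of a perfect matching between the two color classes. The rows of a fair matrix can be grouped into identical pairs with one row of each color, so reaching such a matrix takes at least $\mu$ edits by the triangle inequality. Conversely, copying one row of each optimally matched pair onto the other takes $\mu$ edits, gives a fair matrix, and creates no new type.
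\end{proof}

\section{A Simpler Parameterized Approximation}

We use two classical facts. First, the edges of a $d$-regular bipartite multigraph can be partitioned into $d$ perfect matchings~\citep{Konig16}. Second, for a set $U$ and an integer $s$, one can compute in time $2^{\bigoh(s)}|U|^{\bigoh(1)}$ an \emph{$s$-universal} family of subsets of $U$: for all disjoint $A,B\subseteq U$ with $|A|+|B|\le s$, some member of the family contains $A$ and avoids $B$~\citep{NSS95}.

The following lemma lets us restore fairness first and reduce the number of clusters afterwards.

\begin{lemma}\label{lem:collapse}
If an instance of \FDMC\ has a solution, then there is a fair matrix $\FF$ such that
\textbf{\textup{(i)}}~every type of $\FF$ occurs in $\MM$, and the type of each fair cluster of $\MM$ has equally many rows in $\FF$ and $\MM$;
\textbf{\textup{(ii)}}~$\Hamm(\MM,\FF)\le(2-2/\tc)k$; and
\textbf{\textup{(iii)}}~$\FF$ is within $k$ edits of a matrix with at most $r$ types.
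\end{lemma}

\begin{proof}
For $\tc=1$ take $\FF=\MM$. Otherwise, let $\MM^*$ be a solution. We partition the rows into fairlets in two ways. The partition $\mathcal P$ splits each cluster of $\MM^*$. The partition $\mathcal Q$ splits each fair cluster of $\MM$, and also the set of all remaining rows, which is fair.

View each row as an edge between its part in $\mathcal P$ and its part in $\mathcal Q$. This bipartite multigraph is $\tc$-regular, so it decomposes into $\tc$ perfect matchings. Let $T$ be one whose rows receive $k'\le k/\tc$ of the edits leading to $\MM^*$. In each part of $\mathcal P$, give all rows the type that the part's member of $T$ has in $\MM$, and call the result $\FF$.

The clusters of $\FF$ are unions of fairlets and hence fair. A fair cluster of $\MM$ with $s\tc$ rows contains exactly $s$ rows of $T$, so its type has $s\tc$ rows in $\FF$. This gives (i). Next, $\Hamm(\FF,\MM^*)=\tc k'\le k$ gives (iii). Finally, the rows of $T$ are unchanged, and applying the triangle inequality through $\MM^*$ to the other rows gives
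\[
\Hamm(\MM,\FF)\le(k-k')+(\tc-1)k'\le(2-2/\tc)k.\qedhere
\]
\end{proof}

\thmapx*

\begin{proof}
Every unfair cluster of $\MM$ must lose or gain a row, so we reject if there are more than $2k$ of them. Otherwise we generate candidate matrices as described below. We return any candidate that is fair, has at most $r$ types and is within $(4-2/\tc)k$ edits of $\MM$, and reject if there is none. It suffices to show that some candidate passes whenever a solution exists.

We first find a matrix $\FF$ as in Lemma~\ref{lem:collapse}. By (i) and (ii), only the unfair clusters change size, each by at most $2k$. So we can try all of the at most $(4k+1)^{2k}$ possibilities for the number of rows of each type. The fair matrices with given numbers, if there are any, differ only by permuting rows of equal color. We find one closest to $\MM$ by computing a minimum-weight perfect matching for each color. For the correct guess, this matrix $\FF$ satisfies (i)--(iii).

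Now replace each of the at most $r$ types in (iii) by a nearest type of $\FF$. By the triangle inequality, this at most doubles its distance to any row of $\FF$. We obtain a set $C$ of at most $r$ types of $\FF$ such that moving every cluster of $\FF$ to a nearest type in $C$ takes at most $2k$ edits. Let $B$ be the set of types of $\FF$ outside $C$, and let $A\subseteq C$ be the set of their destinations. Then $|A|\le|B|\le2k$ and $|B|\ge\dr(\FF)-r$.

We find such moves by derandomized random separation~\citep{CCC06}. For each member $S$ of a $4k$-universal family on the types of $\FF$, price every cluster whose type is outside $S$ at the cost of moving it to a nearest type in $S$. If possible, move the $\max\{0,\dr(\FF)-r\}$ cheapest of these clusters; the result is a candidate. It has at most $r$ types, and it is fair because only whole clusters were merged. When $S$ contains $A$ and avoids $B$, the moves take at most $2k$ edits. By (ii), this candidate is within $(4-2/\tc)k$ edits of $\MM$. The total running time is $(2k)^{\bigoh(k)}(mn)^{\bigoh(1)}$.
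\end{proof}

\section{Concluding Remarks}

For matrices that already have at most $r$ distinct rows, Theorem~\ref{thm:hard} and Observation~\ref{obs:two} show that intractability first appears at fairlet size three. Neither result settles the complexity of $2$-\FDMC\ with respect to $k$ when $\tc=2$ and $r<\dr(\MM)$. Moreover, inequality~\eqref{eq:key} relies on a tight budget, so our reduction does not exclude a fixed-parameter approximation scheme. It would be interesting to know how far the ratio in Theorem~\ref{thm:apx} can be lowered.

\end{document}
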